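\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Jump}[1]{[\![#1]\!]}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ce}{\mathsf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Model H at and below the Critical Mobility]{Sharp Interface Limit of a Navier-Stokes/Cahn-Hilliard System at and below the Critical Mobility}
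\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider model H with interface width $\eps$ and mobility $m=\kappa\eps^3$ for bounded $\kappa$, which includes $m=\eps^\alpha$ for every $\alpha\ge3$. The Young-Laplace law is known to fail in the limit for certain radial solutions if $\alpha>3$. We identify the limit in two and three dimensions. It is a two-phase Navier-Stokes system whose surface tension is determined, at each material point, by a one-dimensional Cahn-Hilliard equation driven by the local stretching. For $\alpha>3$ the interface is an elastic membrane, and in the plane one obtains Peskin's immersed boundary problem. We prove that the limit system has regular solutions for short times, and that weak solutions of model H stay within $O(\sqrt\eps)$ of a regular solution as long as it exists.
\end{abstract}
\maketitle

\section{Introduction}

We are concerned with a diffuse interface description of two incompressible fluids which fill a smooth bounded domain $\Omega\subset\R^n$, $n=2,3$. The fluids have the same density and viscosity, both normalized to one. The unknowns are the velocity $v_\eps$, the pressure $\pi_\eps$, the order parameter $c_\eps$ and the chemical potential $\mu_\eps$. They obey model H of \cite{HH,GPV}:
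\begin{alignat}{2}
\partial_tv_\eps+v_\eps\cdot\nabla v_\eps-\Delta v_\eps+\nabla\pi_\eps&=-\eps\Div(\nabla c_\eps\otimes\nabla c_\eps)&\quad&\text{in }\Omega,\label{H1}\\
\Div v_\eps=0,\qquad\partial_tc_\eps+v_\eps\cdot\nabla c_\eps&=m\Delta\mu_\eps&&\text{in }\Omega,\label{H2}\\
\mu_\eps&=\eps^{-1}W'(c_\eps)-\eps\Delta c_\eps&&\text{in }\Omega,\label{H3}\\
v_\eps=0,\qquad\partial_\nu c_\eps=\partial_\nu\mu_\eps&=0&&\text{on }\partial\Omega.\label{H4}
\end{alignat}
Here $W(c)=\frac12(1-c^2)^2$, $\eps>0$ is the interface width and $m>0$ is the mobility.

The limit $\eps\to0$ depends on the scaling $m=\eps^\alpha$. Formal asymptotics \cite{AGG} give a Navier-Stokes/Mullins-Sekerka system for $\alpha=0$ and the classical two-phase flow for $\alpha=1$. Abels and Lengeler \cite{AL} proved convergence to varifold solutions for $0\le\alpha<1$. Abels and Marquardt \cite{AM} obtained rates for the planar Stokes version with $\alpha=0$; see \cite{AFLM} for further references. For $\alpha>3$, radial solutions with inflow and outflow were found in \cite{AL} whose limit violates the Young-Laplace law. Abels and Schaubeck \cite{AS} showed a corresponding failure for a prescribed velocity. The Navier-Stokes/Allen-Cahn system has a similar threshold. Abels, Fischer and Moser \cite{AFM} proved convergence above it and expect a different limit system below it. To our knowledge, the limit of the coupled system \eqref{H1}-\eqref{H4} for general data has not been determined for any $\alpha\ge3$.

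The limit system involves the following quantities. The interface $\Gamma(t)=\partial\Omega^+(t)\subset\Omega$ is parametrized by a map $X(t,\cdot)$ on the initial interface $\Sigma$, and $\Omega^-(t)=\Omega\setminus\overline{\Omega^+(t)}$. The unit normal $\nu$ points into $\Omega^+(t)$, $H=-\Div_\Gamma\nu$ is the mean curvature, and $\Jump{\cdot}$ is the trace from $\Omega^+(t)$ minus the trace from $\Omega^-(t)$. By $J(t,s)$ we denote the factor by which $X(t,\cdot)$ stretches area at $s\in\Sigma$. Each material point $s$ carries a profile $U(t,s,Y)$, $Y\in\R$. For $\kappa=\lim m/\eps^3\in[0,\infty)$ the system reads
\begin{alignat}{2}
\partial_tv+v\cdot\nabla v-\Delta v+\nabla\pi&=0,\qquad\Div v=0&\quad&\text{in }\Omega^\pm(t),\label{L1}\\
\Jump{v}=0,\quad-\Jump{\nabla v+\nabla v^T-\pi I}\nu&=\sigma H\nu+\nabla_\Gamma\sigma&&\text{on }\Gamma(t),\label{L2}\\
\partial_tX=v\circ X,\qquad\sigma\circ X&=J\int_\R(\partial_YU)^2\,dY&&\text{on }\Sigma,\label{L3}\\
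\partial_tU&=\kappa J^2\partial_Y^2\big(W'(U)-J^2\partial_Y^2U\big)&&\text{on }\Sigma\times\R,\label{L4}\\
v|_{\partial\Omega}=0,\qquad(v,X,U)|_{t=0}&=(v_0,\id,\tanh Y).\label{L5}
\end{alignat}
Formally $c_\eps\approx U(t,s,Jd/\eps)$, where $d$ is the signed distance to $\Gamma(t)$. The flow distorts the profile and diffusion restores it, and for $m\sim\eps^3$ both effects act on the same time scale. Hence the tension $\sigma$ remembers the history of the stretching.

For $\kappa=0$ we have $U=\tanh Y$ and $\sigma=\sigma_0J$ with $\sigma_0=\frac43$. If $n=2$ and $s$ is arc length on $\Sigma$, the force per unit reference length is then $\sigma_0\partial_s^2X$. This is Peskin's problem \cite{Pe}. Its well-posedness was studied in \cite{LT,MRS} for Stokes flow and in \cite{TW} for Navier-Stokes flow; see \cite{GKMS} for membranes in three-dimensional Stokes flow. The observation that the gradient of a transported function records the stretching is due to Cottet and Maitre \cite{CM}.

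We prove two results for $n=2,3$. For smooth data, \eqref{L1}-\eqref{L5} has a regular solution on a time interval which is uniform for bounded $\kappa$ (Theorem~\ref{thm:exist}). As long as a regular solution exists, all weak solutions of \eqref{H1}-\eqref{H4} with $m=\kappa\eps^3$ and well-prepared data stay within $O(\sqrt\eps)$ of it (Theorem~\ref{thm:conv}). Together they determine the limit, locally in time, for all $\alpha\ge3$ (Corollary~\ref{cor:main}). Regularity includes monotonicity of the profile, and we make no claim after this is lost. Different viscosities and exponents $\alpha<3$ are not treated.

The existence proof rests on the idea of Abels and Wilke \cite{AW} for the Navier-Stokes/Mullins-Sekerka system. They solve the remaining equations for a given interface and insert the solution operators into the interface equation. This gives a single parabolic equation whose terms that are nonlocal in time are Volterra perturbations of lower order. We use this twice, to eliminate the profile and to eliminate the inertia of the fluid. What remains is a first order parabolic equation for $(J,H)$.

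For the convergence we use a relative energy in the spirit of \cite{FLS,HL,AFM}. Those works measure the distance to the equilibrium profile, which is not small here. We write the evolving profile as a first order law $\eps\nabla c=G(c,x,t)\nu$ and measure the defect in this law. Equation \eqref{L4} turns out to be the condition under which the diffusion terms linear in the defect cancel. The force $\nabla_\Gamma\sigma$ produces a kink in $v$, which has to be moved to the diffuse interface by a corrector. This device comes from Fischer and Hensel \cite{FH}, who used it for different viscosities.

Section~\ref{sec:pre} fixes notation and the notions of solution. In Section~\ref{sec:profile} we solve the profile equation for a given interface. Section~\ref{sec:local} contains the existence theorem and Section~\ref{sec:limit} the convergence theorem. The corrector is constructed in the appendix.

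\section{Preliminaries}\label{sec:pre}

\subsection{Notation and Function Spaces}
We write $(\nabla v)_{ij}=\partial_jv_i$, and $\|\cdot\|_r$ is the norm of $L_r(\Omega)$. The hypersurface $\Sigma=\partial\Omega^+(0)\subset\Omega$ is smooth and compact. We fix $\kappa_0>0$ and $p=8$.

In this subsection $0<T\le1$, and $L_p(Z)$ stands for $L_p(0,T;Z)$. A left subscript $0$ indicates a vanishing trace at $t=0$. Such functions are normed through their extension by zero to $t<0$, so that the constants below do not depend on $T$. Let
\[
\A=W^1_p(W_p^{1-1/p}(\Sigma)),\qquad\F=W_p^{1/2-1/(2p)}(L_p(\Sigma))\cap L_p(W^{1-1/p}_p(\Sigma)).
\]
The space $W_p^{1-1/p}(\Sigma)$ is an algebra of H\"older continuous functions and acts on $W_p^{-1/p}(\Sigma)$ by multiplication. Since $W^1_p(0,T)\hookrightarrow C^{1-1/p}$, there is $\delta>0$ with
\begin{equation}\label{prod}
\|b\|_{\F}\le CT^\delta\|b\|_\A,\qquad\|bf\|_\F\le CT^\delta\|b\|_\A\|f\|_\F\qquad(b\in{}_0\A,\ f\in{}_0\F).
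\end{equation}
By interpolation, ${}_0W^1_p(W_p^{-1/p}(\Sigma))\cap L_p(W_p^{1-1/p}(\Sigma))\hookrightarrow{}_0\F$. We also set
\begin{align*}
\E_1&={}_0W^1_p(L_p(\Omega))^n\cap L_p\big(W^2_p(\Omega\setminus\Sigma)\cap W^1_{p,0}(\Omega)\big)^n,\\
\E_2&=\{q\in L_p(W^1_p(\Omega\setminus\Sigma)/\R):\Jump{q}\in{}_0\F\},\qquad\F_1=L_p(L_p(\Omega))^n,\\
\F_2&=L_p(W^1_p(\Omega\setminus\Sigma))\cap{}_0W^1_p\big((W^1_{p'}(\Omega)/\R)'\big),\qquad\F_3={}_0\F^n.
\end{align*}
We use the following maximal regularity result; see \cite{KPW} and \cite[Chapter 8]{PS}.

\begin{theorem}\label{thm:MR}
With $S(V,q)=\nabla V+\nabla V^T-qI$, the map
\[
(V,q)\mapsto\big(\partial_tV-\Div S(V,q),\ \Div V,\ -\Jump{S(V,q)}\nu_\Sigma\big)
\]
is an isomorphism from $\E_1\times\E_2$ onto $\F_1\times\F_2\times\F_3$. Its inverse is bounded uniformly in $T\le1$.
\end{theorem}

\subsection{Weak and Regular Solutions}
A \emph{weak solution} of \e\-q\-ref{H1}-\eqref{H4} satisfies the equations in the usual weak sense, has the regularity
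\[
v_\eps\in L_\infty(L_{2,\sigma})\cap L_2(H^1_0),\quad c_\eps\in H^1((H^1)')\cap L_2(H^3)\subset C([0,T];H^1),\quad\mu_\eps\in L_2(H^1),
\]
and obeys, for almost all $t$, the energy inequality
\begin{equation}\label{energy}
\Big[\int_\Omega\frac{|v_\eps|^2}2+\frac\eps2|\nabla c_\eps|^2+\frac{W(c_\eps)}\eps\Big]_0^t+\int_0^t\|\nabla v_\eps\|_2^2+m\|\nabla\mu_\eps\|_2^2\le0.
\end{equation}
Such solutions exist for all data of finite energy; cf.\ \cite{Bo,AL}.

Let $d$ be the signed distance to $\Gamma(t)$, positive in $\Omega^+(t)$. Let $\Pi$ be the nearest point projection and $P=I-\nabla d\otimes\nabla d$.

\begin{definition}\label{def:reg}
A \emph{regular solution} on $[0,T]$ is a solution of \eqref{L1}-\eqref{L5} with the following properties.
\begin{enumerate}
\item $X\in W^1_\infty(0,T;C^8(\Sigma))$. For some $a>0$ the maps $\Xi(t,s,y)=X(t,s)+y\nu$ embed $\Sigma\times(-3a,3a)$ into $\Omega$, with uniformly bounded $(D\Xi)^{-1}$.
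\item $v\in H^1(L_{2,\sigma})\cap L_\infty(W^1_\infty\cap H^1_0)$, and $|\nabla v\,P-(\nabla_\Gamma v)\circ\Pi|\le C|d|$ for $|d|<a$. Equations \eqref{L1}-\eqref{L2} hold in the sense that, for $u\in H^1_0\cap L_{2,\sigma}$,
\begin{equation}\label{weaklimit}
\int_\Omega(\partial_tv+v\cdot\nabla v)\cdot u+\nabla v:\nabla u=\int_{\Gamma(t)}(\sigma H\nu+\nabla_\Gamma\sigma)\cdot u.
\end{equation}
\item $\cosh^2Y\,\nabla_s^i\partial_Y^j(U-\tanh Y)$ is bounded for $i+j\le8$, and $\cosh^2Y\,\partial_YU$ has a positive lower bound.
\end{enumerate}
\end{definition}

We take $a\le1$ small compared with the injectivity radius of $\Sigma$. Near $\Gamma(t)$ we use the coordinates $(s,y)$, so that $y=d$. As $v$ is Lipschitz and equals $\partial_tX$ on the interface,
\begin{equation}\label{Dt}
D_t:=\partial_t+v\cdot\nabla=\partial_t|_{s,y}+\beta\cdot\nabla_{s,y}\qquad\text{with }|\beta|\le C|y|.
\end{equation}
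Fix a smooth $\theta\colon\R\to[0,1]$ supported in $(-a,a)$ such that $1-\theta(y)$ is comparable to $y^2$ on $[-a,a]$, and put $\xi=\theta(d)\nabla d$. Let $\tilde d$ be a smooth, odd, nondecreasing function of $d$ which equals $d$ for $|d|\le a$ and is constant for $d\ge2a$. Finally, $\chi=\pm1$ in $\Omega^\pm(t)$ and $\omega(c)=(1-c^2)_+$.

\section{The Profile Equation for a Given Interface}\label{sec:profile}

Equation \eqref{L4} contains $s$ only as a parameter, so we first let $J$ depend on $t$ alone. Let $\mathcal X^k$ be the space of complex functions on $\R$ with norm $\|R\|_{\mathcal X^k}=\max_{j\le k}\|\cosh^2Y\,\partial_Y^jR\|_{L_\infty}$. Let $\mathcal O$ be the open ball of radius $\frac1{10}$ around $1$ in $C([0,T];\mathbb C)$.

\begin{lemma}\label{lem:profile}
There is $T_1\in(0,1]$ such that for $T\le T_1$, $\kappa\in[0,\kappa_0]$ and $J\in\mathcal O$, equation \eqref{L4} has a solution $U=\tanh+R$ with $R(0)=0$ and $\|R(t)\|_{\mathcal X^{16}}\le\frac12$. It depends holomorphically on $J$, and $R(t)$ depends only on $J|_{[0,t]}$. If $\mathfrak S_\kappa(J)=\int_\R(\partial_YU)^2dY-\sigma_0$, then
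\[
\mathfrak S_\kappa\colon\mathcal O\to{}_0W^1_p(0,T),\qquad D\mathfrak S_\kappa\colon\mathcal O\to\mathcal L\big(L_p(0,T),{}_0W^1_p(0,T)\big)
\]
are holomorphic, bounded and Lipschitz in $\kappa$, with uniform constants.
\end{lemma}

\begin{proof}
For $\kappa=0$ we take $R=0$. The kernel of $e^{-\tau\partial_Y^4}$ is a rescaling of a function which, with its derivatives, decays faster than any exponential, uniformly for $|\arg\tau|\le\pi/4$. Hence $\partial_Y^je^{-\tau\partial_Y^4}$ has norm at most $C|\tau|^{-j/4}$ on $\mathcal X^k$ for these $\tau$, if $|\tau|\le2\kappa_0$. With $\tau(t,t')=\kappa\int_{t'}^tJ^4$ the problem becomes
\[
R(t)=\kappa\int_0^t\partial_Y^2e^{-\tau(t,t')\partial_Y^4}\big(J^2W'(\tanh+R)-J^4\tanh''\big)(t')\,dt'.
\]
Since $W'(\tanh)=\tanh''$, the map $R\mapsto W'(\tanh+R)$ is a polynomial on $\mathcal X^{16}$. On the ball of radius $\frac12$ in $C([0,T];\mathcal X^{16})$ the right-hand side and its Lipschitz constant are $O(\sqrt{\kappa T})$. The contraction principle gives $R$, and the Picard iterates are holomorphic in $J$. By the equation, $\partial_tR$ is bounded in $\mathcal X^{12}$.

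The same estimate shows that the solution of
\[
\partial_tr+\kappa J^4\partial_Y^4r-\kappa J^2\partial_Y^2(W''(U)r)=\varphi,\qquad r(0)=0,
\]
satisfies $\|r(t)\|_{\mathcal X^k}\le C\int_0^t\|\varphi\|_{\mathcal X^k}$ for $k\le12$. The derivative $r$ of $R$ in a direction $j$ solves this problem with $\varphi=\kappa j(2J\partial_Y^2W'(U)-4J^3\partial_Y^4U)$. Therefore
\[
\|r(t)\|_{\mathcal X^{12}}+\|\partial_tr(t)\|_{\mathcal X^8}\le C|j(t)|+C\|j\|_{L_1(0,t)}.
\]
This bounds $D\mathfrak S_\kappa(J)j=2\int\partial_YU\partial_Yr\,dY$ as claimed. Holomorphy in the stated norms follows from boundedness and weak holomorphy. The differences of $R$ and of $r$ for two values $\kappa,\kappa'$ solve linear problems of the same type, with sources of size $O(|\kappa-\kappa'|)$ in spaces with four derivatives less. This gives the Lipschitz bounds.
\end{proof}

\begin{corollary}\label{cor:Volterra}
For $J\in(1+{}_0\A)\cap L_p(W_p^{2-1/p}(\Sigma))$ with $|J-1|<\frac1{20}$ put $\mathsf S(\cdot,s)=\mathfrak S_\kappa(J(\cdot,s))$. Then $J\mapsto(\mathsf S,\nabla_\Sigma\mathsf S)$ is smooth with values in ${}_0\A$. On bounded sets this map and its derivatives are bounded, and the map is Lipschitz in $\kappa$, uniformly in $T\le T_1$.
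\end{corollary}

\begin{proof}
By Fubini's theorem $\A=W_p^{1-1/p}(\Sigma;W^1_p(0,T))$ and $\nabla_\Sigma J\in W_p^{1-1/p}(\Sigma;L_p(0,T))$. Moreover $\nabla_\Sigma\mathsf S=D\mathfrak S_\kappa(J)\nabla_\Sigma J$. Since $p>n$, the Slobodeckij norm shows that bounded bilinear maps and bounded holomorphic maps act on these vector-valued spaces. Lemma~\ref{lem:profile} and Cauchy's estimates give the claim.
\end{proof}

Next we take $c=U$ as the independent variable. Given a regular solution, define $G_\Gamma(c,s,t)$ by $G_\Gamma(U,s,t)=J\partial_YU$, and $G_\Gamma=0$ for $|c|\ge1$. Choose a cutoff $\theta_1$ supported in $(-2a,2a)$ and equal to one on $[-a,a]$. For $x\in\Omega$ put
\[
G=\theta_1(d)G_\Gamma+(1-\theta_1(d))\omega,\quad A=G\xi,\quad M=\omega\omega'-GG_c,\quad N=(GM_c)_c.
\]
For functions of $(c,x,t)$, the symbols $\nabla_x$, $\partial_t$ and $D_t$ act at fixed $c$. Derivatives in $c$ are set to zero for $|c|\ge1$.

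\begin{lemma}\label{lem:G}
$G$ is comparable to $\omega$, and $\int_{-1}^1G\,dc=\sigma\circ\Pi$ for $|d|\le a$. The functions $G$, $M$, $GM_c$, $GN$, $\Div_xA$ and their $x$-gradients are $O(\omega)$, and their $c$-derivatives are bounded. Also $\nabla_x^2G$, $\partial_tG$ and $\partial_t\nabla_xG$ are $O(\omega)$. Finally,
\begin{equation}\label{Atrans}
D_tA+\nabla v^TA=\kappa G^2N_c\,\xi+O(\omega|\tilde d|).
\end{equation}
\end{lemma}

\begin{proof}
By Definition~\ref{def:reg}(3), $\omega(U)$ and $\partial_YU$ are comparable to $\cosh^{-2}Y$. We have $\omega\partial_c=(\omega(U)/\partial_YU)\partial_Y$ and $\nabla_s|_c=\nabla_s-(\nabla_sU/\partial_YU)\partial_Y$. So $G/\omega$ has bounded derivatives up to order six with respect to $\omega\partial_c$ and $x$. This gives the bounds without time derivatives. The formula for $\sigma$ is the substitution $c=U$.

On the interface $G\partial_c=J\partial_Y$. Thus $M=W'(U)-J^2\partial_Y^2U$, and \eqref{L4} reads $\partial_tU=\kappa GN$. Differentiating $(G/J)(U,s,t)=\partial_YU$ in $t$ gives
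\[
J\partial_t(G/J)=\kappa\big(G(GN)_c-G_cGN\big)=\kappa G^2N_c,
\]
which yields the remaining bounds. Furthermore $\partial_t(J\nu)=J(\nu\Div_\Gamma v-(\nabla_\Gamma v)^T\nu)$. Since $\Div v=0$, we have $\nabla v^T\nabla d=(\nabla vP)^T\nabla d-\operatorname{tr}(\nabla vP)\nabla d$. Now \eqref{Atrans} follows from $A=\theta\,(G/J)\,J\nu$, \eqref{Dt} and Definition~\ref{def:reg}(2).
\end{proof}

\section{Local Well-Posedness of the Limit System}\label{sec:local}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:exist}
Let $v_0\in C^\infty(\overline\Omega)^n$ with $\Div v_0=0$ and $v_0|_{\partial\Omega}=0$. There is $T>0$ such that for every $\kappa\in[0,\kappa_0]$ the system \eqref{L1}-\eqref{L5} has a regular solution $(v^\kappa,X^\kappa,U^\kappa)$ on $[0,T]$. The constants in Definition~\ref{def:reg} are uniform in $\kappa$, and
\[
\|v^\kappa-v^{\kappa'}\|_{L_\infty}+\|X^\kappa-X^{\kappa'}\|_{L_\infty}\le C|\kappa-\kappa'|.
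\]
\end{theorem}

We use Lagrangian coordinates in all of $\Omega$. Let $V=v\circ X$, $q=\pi\circ X$, $X=\id+\int_0^tV$ and $B=\operatorname{cof}\nabla X$. Denote by $\mathcal K(X)$ the pair consisting of the area factor and the mean curvature of $X|_\Sigma$. This pair will be more regular than the derivatives of $X$ from which it is built, so we treat $k=(J,H)$ as a separate unknown. With $S_B=\nabla VB^T+B\nabla V^T-qI$ the system becomes
\begin{equation}\label{Lag}
\begin{gathered}
\partial_tV-\Div(S_BB)=0,\qquad\Div(B^TV)=0,\qquad\partial_tk=\mathcal K'(X)V,\\
-\Jump{S_BB}\nu_\Sigma=b_1\sigma H+b_2\nabla_\Sigma\sigma,\qquad\sigma=J(\sigma_0+\mathsf S).
\end{gathered}
\end{equation}
Here $\mathsf S$ is given by Corollary~\ref{cor:Volterra}. The coefficients $b_1,b_2$ are smooth functions of $s$ and $\nabla_\Sigma X$, equal to $\nu_\Sigma$ and $I$ for $X=\id$. If $H_0$ is the mean curvature of $\Sigma$, then
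\[
\mathcal K'(\id)V=\big(\Div_\Sigma V,\ \Delta_\Sigma(V\cdot\nu_\Sigma)+|\nabla_\Sigma\nu_\Sigma|^2V\cdot\nu_\Sigma+V\cdot\nabla_\Sigma H_0\big).
\]
For $i=0,1$ let $Z_i=W_p^{i+1-1/p}(\Sigma)\times W_p^{i-1/p}(\Sigma)$. Put $\E_3={}_0W^1_p(Z_0)\cap L_p(Z_1)$, $\F_4=L_p(Z_0)$ and $\varphi(k)=\sigma_0(H\nu_\Sigma+\nabla_\Sigma J)$. The principal part of \eqref{Lag} is
\[
L(V,q,k)=\big(\partial_tV-\Div S(V,q),\ \Div V,\ -\Jump{S(V,q)}\nu_\Sigma-\varphi(k),\ \partial_tk-\mathcal K'(\id)V\big).
\]

\begin{lemma}\label{lem:linear}
For small $T$, $L\colon\E_1\times\E_2\times\E_3\to\F_1\times\dots\times\F_4$ is an isomorphism, and $L^{-1}$ is bounded uniformly in $T$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:MR} we may assume that only the last datum $f_4$ is nonzero. For given $k\in\E_3$ we have $\varphi(k)\in\F_3$, and Theorem~\ref{thm:MR} determines $(V,q)$. The velocity $V$ solves the Stokes equations in $\Omega$ with the force $\varphi(k)\delta_\Sigma$.

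Let $V^s(t)$ solve the stationary Stokes problem with this force. The map $\varphi\mapsto\varphi\delta_\Sigma$ is bounded from $W_p^{-1/p}(\Sigma)$ to $W_p^{-1}(\Omega)$, so $\|\partial_tV^s\|_{L_p(W^1_p)}\le C\|k\|_{\E_3}$. If $A_p$ is the Stokes operator, then
\[
V^r:=V-V^s=-\int_0^te^{-(t-t')A_p}\partial_tV^s(t')\,dt'.
\]
Since $D(A_p^{1/2})=W^1_{p,0}\cap L_{p,\sigma}$ by \cite{Gi}, we obtain $\|V^r\|_{L_p(W^2_p)}\le CT^{1/2}\|k\|_{\E_3}$. Writing $V^s|_\Sigma=\mathcal S\varphi(k)$, we are left with one equation,
\begin{equation}\label{single}
\partial_tk-\mathcal K'(\id)\mathcal S\varphi(k)=\mathcal K'(\id)V^r+f_4.
\end{equation}
The Volterra term on the right has norm $O(T^{1/2})$ from $\E_3$ to $\F_4$.

Up to a smoothing operator, $\mathcal S$ is the Stokes single layer operator. It is a classical pseudodifferential operator of order $-1$, cf.\ \cite{HW}. Integrating the symbol of the Stokeslet over the normal frequency gives the principal symbol
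\[
\frac1{4|\zeta|}\Big(2I-\nu_\Sigma\otimes\nu_\Sigma-\frac{\zeta\otimes\zeta}{|\zeta|^2}\Big).
\]
It does not couple normal and tangential directions. Hence $-\mathcal K'(\id)\mathcal S\varphi(\cdot)$ differs from $\frac{\sigma_0}4(1-\Delta_\Sigma)^{1/2}I$ by a bounded operator on $Z_0$. The latter operator has maximal $L_p$-regularity on $Z_0$ with domain $Z_1$, by the theorem of Da Prato and Grisvard for real interpolation spaces (see \cite{PS}). A Neumann series solves \eqref{single}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
\emph{Step 1: Fixed point.} Let $q_0$ be piecewise smooth with $\Jump{q_0}=\sigma_0H_0$, and let $\bw_*=(v_0,q_0,1,H_0)$. This function satisfies the divergence and interface conditions of \eqref{Lag} at $t=0$. For $(V,q,k)=\bw_*+\tilde\bw$ the system takes the form $L\tilde\bw=\mathcal N(\tilde\bw,\kappa)$. We claim that for small $T$ the map $\mathcal N$ is smooth in $\tilde\bw$ on the unit ball, is Lipschitz in $\kappa$, and satisfies
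\begin{equation}\label{Nsmall}
\|\mathcal N\|+\|D_{\tilde\bw}\mathcal N\|\le CT^\delta
\end{equation}
for some $\delta>0$.

On the unit ball, $V$ and $\nabla V$ are bounded. The functions $X-\id$ and $J-1$ are $O(T^{1-1/p})$ in $C([0,T];W^2_p(\Omega\setminus\Sigma))$ and in $L_\infty$, respectively. The terms of $\mathcal N$ which involve only $\bw_*$ are $O(T^{1/p})$. We go through the other terms.
\begin{itemize}
\item In the first component they are products of $\nabla^2V$ or $\nabla q$ with a factor $O(B-I)$, and products $\nabla B\nabla V$ with bounded coefficients. They are small in $\F_1$.
\item The second component is $\Div((I-B^T)V)=(I-B):\nabla V$. The divergence has no part on $\Sigma$, since $\Jump{B}\nu_\Sigma=0$. The right-hand expression is small in $L_p(W^1_p(\Omega\setminus\Sigma))$, and $\partial_t((I-B^T)V)$ is small in $\F_1$.
\item In the third component each term is an element of ${}_0\A$, or the product of such an element with an element of ${}_0\F$. For the terms containing $\mathsf S$ and $\nabla_\Sigma\mathsf S$ this is Corollary~\ref{cor:Volterra}. So \eqref{prod} applies.
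\item The last component is $(\mathcal K'(X)-\mathcal K'(\id))V$. Locally the mean curvature has the form $a^{ij}(\partial X)\cdot\partial_{ij}X$. The multiplication properties of $W_p^{1-1/p}(\Sigma)$ bound this component in $\F_4$ by $C\|X-\id\|_{C(W^2_p)}\|V\|_{L_p(W^2_p)}$.
\end{itemize}
The derivative is estimated in the same way, which proves the claim.

By Lemma~\ref{lem:linear} there is a unique fixed point in the unit ball. It has norm $O(T^\delta)$ and is Lipschitz in $\kappa$. Integration in time gives $k=\mathcal K(X)$ and $\det\nabla X=1$. The map $X$ is a bi-Lipschitz homeomorphism of $\overline\Omega$, and $v=V\circ X^{-1}$ satisfies \eqref{weaklimit}. The asserted Lipschitz dependence follows.

\emph{Step 2: Tangential regularity.} We use the parameter trick of Angenent \cite{An}. Let $\tau_1,\dots,\tau_j$ be smooth vector fields with compact support in $\Omega$ which are tangent to $\Sigma$. Let $\Phi_\lambda$ be the composition of their flows at times $\lambda_1,\dots,\lambda_j$.

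The function $(V,q,k)\circ\Phi_\lambda$ describes the same motion with other labels. It solves \eqref{Lag} with $X(0)=\Phi_\lambda$, where derivatives of $\Phi_\lambda$ enter as additional smooth coefficients. The divergence equation keeps its form. The map $J\mapsto\mathsf S$ is unchanged, since it acts pointwise in $s$. Subtracting $\bw_*\circ\Phi_\lambda$, which satisfies the transformed conditions at $t=0$, we find
\[
L(\tilde\bw\circ\Phi_\lambda)=\mathcal N(\tilde\bw\circ\Phi_\lambda,\kappa,\lambda).
\]
Here $\mathcal N(\cdot,\kappa,\lambda)$ is jointly smooth in its first and last argument, and it is the previous map for $\lambda=0$. For small $\lambda$ this is still a contraction problem on the unit ball, which contains $\tilde\bw\circ\Phi_\lambda$. By the implicit function theorem $\tilde\bw\circ\Phi_\lambda$ is smooth in $\lambda$. Differentiation at $\lambda=0$ shows that $\tau_1\cdots\tau_j(V-v_0)$ is bounded in $\E_1$, uniformly in $\kappa$. In particular, all tangential derivatives of $V$ and $X$ are Lipschitz in $\Omega$, uniformly in $t$.

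\emph{Step 3: Conclusion.} By Step 2, $X\in C^1([0,T];C^j(\Sigma))$ for all $j$. This gives Definition~\ref{def:reg}(1) after decreasing $T$. Lemma~\ref{lem:profile} then gives (3).

For (2), use $\tau V=(\nabla v\circ X)\,\tau X$ for fields $\tau$ tangent to the parallel surfaces of $\Sigma$. The vectors $\tau X$ span a Lipschitz field of hyperplanes, which is the tangent space on $\Gamma(t)$. If $\tilde P$ is the orthogonal projection onto these hyperplanes, then $\nabla v\tilde P$ is Lipschitz and $|\tilde P-P|\le C|d|$.
\end{proof}

\begin{remark}
The limit does depend on $\kappa$. From \eqref{L4} and $\int_\R|\tanh'''|^2=\frac{64}{21}$ one computes
\[
\sigma\circ X=J\big(\tfrac43-\tfrac{128}{21}\kappa t^2\Div_\Sigma v_0+o(t^2)\big),\qquad J=1+t\Div_\Sigma v_0+o(t).
\]
\end{remark}

\section{Sharp Interface Limit}\label{sec:limit}

Fix a regular solution with $\kappa\in(0,\kappa_0]$ and a weak solution with $m=\kappa\eps^3$. We write $c=c_\eps$ and $\mu=\mu_\eps$. Functions of $(c,x,t)$ are evaluated at $c(x,t)$, and $\nabla[\cdot]$ is the gradient of the composition. Set
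\begin{gather*}
\psi(c)=\frac1{\sigma_0}\int_{-1}^c\omega,\qquad\rho=\psi(c)-\psi(\chi),\qquad\Psi(c,x,t)=\int_{-1}^cG,\\
F=\eps\nabla c-A,\qquad f=\eps\xi\cdot\nabla c-G=\xi\cdot F-(1-|\xi|^2)G,\qquad W_>=W-\tfrac12\omega^2.
\end{gather*}
The relative energy of the interface is $\I=\int_\Omega e+|\rho\tilde d|$, where
\begin{equation}\label{e}
e=\frac\eps2|\nabla c|^2-A\cdot\nabla c+\frac{G^2+2W_>}{2\eps}=\frac{|F|^2+(1-|\xi|^2)G^2+2W_>}{2\eps}.
\end{equation}
It is continuous in $t$. At $t=0$ we have $G=\omega$, and $\I(0)=O(\eps^2)$ if $c(0)=\tanh(\tilde d/\eps)$.

\begin{theorem}\label{thm:conv}
Let $(v,X,U)$ be a regular solution on $[0,T]$ with $\kappa\in(0,\kappa_0]$, and let $C_0>0$. There are $C,\eps_0>0$, depending only on $\Omega$, $\Sigma$, $T$, $\kappa_0$, $C_0$ and the constants in Definition~\ref{def:reg}, with the following property. If $\eps\le\eps_0$, every weak solution of \eqref{H1}-\eqref{H4} with $m=\kappa\eps^3$ and $\|v_\eps(0)-v_0\|_2^2+\I(0)\le C_0\eps$ satisfies
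\[
\|v_\eps(t)-v(t)\|_2+\|c_\eps(t)-\chi(t)\|_1\le C\sqrt\eps
\]
for almost all $t\in[0,T]$. Moreover, for every Lipschitz matrix field $\phi$,
\[
\Big|\int_\Omega\eps\nabla c_\eps\otimes\nabla c_\eps:\phi-\int_{\Gamma(t)}\sigma\,\nu\otimes\nu:\phi\Big|\le C\sqrt\eps\,\|\phi\|_{W^1_\infty}.
\]
\end{theorem}

Applying this to the solutions of Theorem~\ref{thm:exist} with parameter $m_\eps/\eps^3$ gives our main conclusion.

\begin{corollary}\label{cor:main}
Let $m_\eps>0$ and $m_\eps/\eps^3\to\kappa\in[0,\infty)$. Let $v_0$ and $T$ be as in Theorem~\ref{thm:exist} with $\kappa_0>\kappa$. For small $\eps$, all weak solutions with data $(v_0,\tanh(\tilde d/\eps))$ satisfy
\[
\|v_\eps-v^\kappa\|_{L_\infty(0,T;L_2)}+\|c_\eps-\chi^\kappa\|_{L_\infty(0,T;L_1)}\le C\big(\sqrt\eps+|m_\eps\eps^{-3}-\kappa|\big).
\]
\end{corollary}

From now on $\lesssim$ and $O(\cdot)$ involve only constants as in Theorem~\ref{thm:conv}. Let $\D=\sqrt m\|\nabla\mu\|_2$. By \eqref{energy} and \eqref{e},
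\begin{equation}\label{basic}
\eps\|\nabla c\|_2^2+\frac1\eps\int_\Omega W(c)+\int_0^T\D^2\lesssim1,\qquad|F|^2+f^2+\tilde d^2\omega^2+W_>\lesssim\eps e.
\end{equation}
Equation \eqref{H2} and the transport of $\chi$ by $v$ give, for Lipschitz functions $\phi(x,t)$,
\begin{equation}\label{transport}
\begin{aligned}
\frac d{dt}\int_\Omega\rho\phi={}&\int_\Omega\rho\big(D_t\phi+(v_\eps-v)\cdot\nabla\phi\big)-\int_{\Gamma(t)}\phi\,(v_\eps-v)\cdot\nu\\
&+O\big(\eps\D(\|\phi\|_\infty+\|\nabla\phi\|_2)\big).
\end{aligned}
\end{equation}
The last term bounds $m\int\nabla\mu\cdot\nabla[\psi'(c)\phi]$.

We need estimates along normal lines. For $s\in\Sigma$, with integrals over $|y|<a$, define
\[
\ce=\int(e+|\rho y|)\,dy,\quad h=-\int\theta\rho\,dy,\quad\varrho_0=\int|\rho|\,dy,\quad\varrho_1=\int|\rho y|\,dy.
\]
Thus $\|\ce\|_{L_1(\Sigma)}\lesssim\I$, and $h$ is a height function for the diffuse interface. For $u\in H^1(\Omega)$ let $u^*=\sup_{|y|<a}|u|$. From $(u^*)^4\lesssim\int|u|^4+|u|^3|\partial_yu|\,dy$ we get $\|u^*\|_{L_4(\Sigma)}\lesssim\|u\|_{H^1}$.

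\begin{lemma}\label{lem:columns}
The following estimates hold.
\begin{enumerate}
\item $\eps^{-1}\int\omega^2\,dy\lesssim1+\ce$ and $|\nabla_sh|\lesssim\sqrt\ce+\ce$.
\item $h^2\le\varrho_0^2\le4\varrho_1$ and $\|\varrho_1\|_{L_2(\Sigma)}\lesssim\I$. Moreover $\int_\Omega|\rho||u|\lesssim\sqrt\I\|u\|_{H^1}$.
\item $\int|\psi(c)-\one_{\{y>h\}}|\,dy\lesssim\eps+\ce$.
\item If $\I\le\eps^{2/3}$, then $\eps^{-1}\int_\Omega\omega^2|u|^2\lesssim\|u\|_{H^1}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from the identity
\begin{equation}\label{omegaG}
\eps^{-1}\omega G=\sigma_0\xi\cdot\nabla[\psi]-\eps^{-1}\omega f.
\end{equation}
Integration in $y$ and Young's inequality give the first part of (1). Since $A$ is normal, $|\nabla_s[\psi]|\lesssim\omega|F|/\eps$, which gives the second part.

In (2), the pointwise bounds follow from $|\rho|\le1$. As $\varrho_1=-\int\rho y\,dy$, we have $|\nabla_s\varrho_1|\lesssim\int|y|\omega|F|/\eps\,dy\lesssim\ce$. Now use $W^1_1(\Sigma)\hookrightarrow L_2(\Sigma)$. For the last claim, bound the integral over $\{|d|<a\}$ by $C\int_\Sigma\varrho_0u^*$, and use $\int_{\{|d|\ge a\}}\rho^2\lesssim\I$.

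For (3) let $h_0=-\int\rho\,dy$, so that $|h-h_0|\lesssim\ce$. Then
\[
\int|\psi-\one_{\{y>h_0\}}|\,dy=2\int_{h_0}^a(1-\psi)\,dy=2\int_{-a}^{h_0}\psi\,dy.
\]
By symmetry assume $c\ge0$ at $y=h_0$. If $c\ge-\frac12$ on $(h_0,a)$, then $1-\psi\lesssim\omega^2$ there, and (1) applies. Otherwise $\psi$ decreases by a fixed amount on a subinterval. Where $\partial_yc<0$, formula \eqref{e} gives $e\ge G|\nabla c|\gtrsim|\partial_y\psi|$. Hence $\ce\gtrsim1$, and (3) is trivial.

For (4) multiply \eqref{omegaG} by $|u|^2$ and integrate by parts. The first term is $O(\|u\|_{H^1}^2)$. The second is at most $\eps^{-1}\|u\|_6^2\|\omega\|_6\|f\|_2\lesssim\eps^{-1/3}\sqrt\I\|u\|_{H^1}^2$.
\end{proof}

The next proposition is proved in the appendix. Functions of $s$ are regarded as functions on $\{|d|<a\}$ and are extended by zero.

\begin{proposition}\label{prop:corr}
There is $\gamma\in(0,1)$ with the following property. Let $\ell\in C^1([0,t_1])$ satisfy $\sqrt\eps\le\ell\le a$ and $|\ell'|\le1$, and let $\I\le\gamma\ell^2$ on $[0,t_1]$. Then there are a function $g(s,t)\ge0$ and a solenoidal field $w\in L_\infty(W^1_\infty)\cap H^1(L_2)$, supported in $\{|d|<a\}$, such that with $u=v_\eps-v-w$
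\begin{gather}
g+|\nabla w|\lesssim1,\qquad|w|+|\nabla w^T\xi|\lesssim g,\qquad\|g\|_{L_2(\Sigma)}^2\lesssim\I,\label{w1}\\
\big\|\nabla w+\big(\nabla_x\Psi(c,\cdot)-\nabla_x\Psi(\chi,\cdot)\big)\otimes\xi\big\|_2\lesssim\ell,\label{w2}\\
\|D_tw\|_2\lesssim\sqrt\I+\|\nabla u\|_2+\sqrt\eps\,\D.\label{w3}
\end{gather}
\end{proposition}

An integration by parts shows that
\begin{equation}\label{Q}
\int_\Omega e=\int_\Omega\frac\eps2|\nabla c|^2+\frac{W(c)}\eps+Q,\qquad Q=\Div_x(\Psi\xi)+\frac{G^2-\omega^2}{2\eps}.
\end{equation}
The function $Q_c=\Div_xA-M/\eps$ is Lipschitz in $(c,x)$. The following lemma isolates the part of the diffusion which is linear in $F$.

\begin{lemma}\label{lem:diff}
For almost all $t$,
\[
-m\int_\Omega\nabla\mu\cdot\nabla[\mu+Q_c]\le\frac\kappa\eps\int_\Omega G^2N_c\,\xi\cdot F+C(\I+\eps^2).
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\eps(\mu+Q_c)$. Equation \eqref{H3} is equivalent to
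\begin{equation}\label{Lambda}
\Lambda=-\eps\Div F-G_cf+W_>'(c).
\end{equation}
Choose a smooth nonincreasing $\vartheta$ with $\vartheta=1$ on $(-\infty,1]$ and $\vartheta=0$ on $[2,\infty)$, and test \eqref{Lambda} with $\vartheta(c)\Lambda_+$. The term $\eps\vartheta'\Lambda_+F\cdot\nabla c$ is nonpositive, since $F=\eps\nabla c$ for $c>1$. Also $\vartheta W_>'\le C\vartheta\sqrt{W_>}$. Treating $\Lambda_-$ symmetrically and using \eqref{basic}, we obtain
\begin{equation}\label{LambdaL2}
\eps^{-1}\int_{\{|c|<1\}}\Lambda^2\lesssim\I+\sqrt{\eps\I}\,\|\nabla\Lambda\|_2.
\end{equation}

Put $\mathcal R=(\sqrt\eps\|\nabla\Lambda\|_2+\sqrt\I+\eps)(\sqrt\I+\eps)$. We have $\eps\mu=\Lambda+M-\eps\Div_xA$, and Lemma~\ref{lem:G} gives
\[
\eps\nabla[M-\eps\Div_xA]=GM_c\,\xi+O(|F|+\eps\omega).
\]
Hence the left-hand side of the assertion equals
\[
-\kappa\eps\|\nabla\Lambda\|_2^2-\kappa\int_\Omega GM_c\,\xi\cdot\nabla\Lambda+\kappa\,O(\mathcal R).
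\]
We integrate by parts and use $\eps\xi\cdot\nabla c=G+f$ and \eqref{LambdaL2}:
\[
-\int_\Omega GM_c\,\xi\cdot\nabla\Lambda=\int_\Omega\Lambda\big(N\xi\cdot\nabla c+O(\omega)\big)=\frac1\eps\int_\Omega GN\Lambda+O(\mathcal R).
\]
Now insert \eqref{Lambda}. Since $\nabla[GN]=\eps^{-1}(GN)_c(F+G\xi)+O(\omega)$,
\begin{align*}
\frac1\eps\int_\Omega GN\Lambda&=\int_\Omega F\cdot\nabla[GN]-\frac1\eps G_cGNf\\
&=\frac1\eps\int_\Omega\big(G(GN)_c-G_cGN\big)\xi\cdot F+O(\I+\eps^2).
\end{align*}
The bracket equals $G^2N_c$. Young's inequality absorbs $\kappa\,O(\mathcal R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $\ell(t)=\sqrt{K\eps}\,e^{Kt}$, with $K\ge1$ to be chosen. We take $\eps_0$ so small, depending on $K$, that $\ell\le\min(a,\eps^{1/3})$ and $\ell'\le1$ on $[0,T]$. The constants below do not depend on $K$. If $K>C_0/\gamma$, there is a maximal interval $[0,t_1]\subset[0,T]$, with $t_1>0$, on which $\I\le\gamma\ell^2$. On this interval let $w,g,u$ be given by Proposition~\ref{prop:corr}, and put
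\[
\tilde v=v+w,\qquad\tilde D=\partial_t+\tilde v\cdot\nabla_x,\qquad E=\tfrac12\|u\|_2^2+\I.
\]

\emph{Step 1: The relative energy inequality.} We test \eqref{H1} with $\tilde v$. By \eqref{H2} and the chain rule,
\[
\frac d{dt}\int_\Omega Q=\int_\Omega(\partial_t+v_\eps\cdot\nabla_x)Q-m\int_\Omega\nabla\mu\cdot\nabla[Q_c].
\]
Combining both with \eqref{energy} and \eqref{Q} gives, for almost all $t\le t_1$,
\begin{equation}\label{rel}
\Big[\frac12\|u\|_2^2+\int_\Omega e\Big]_0^t+\int_0^t\|\nabla u\|_2^2\le\int_0^t\Big(R_1+R_2+R_3-\int_\Omega u\otimes u:\nabla\tilde v\Big).
\end{equation}
Here $R_3$ is the left-hand side in Lemma~\ref{lem:diff}, and
\[
R_1=\int_\Omega u\cdot\nabla_xQ-u\cdot\tilde D\tilde v-\nabla\tilde v:\nabla u,\qquad R_2=\int_\Omega\tilde DQ-\eps\nabla c\otimes\nabla c:\nabla\tilde v.
\]
The last term in \eqref{rel} is $O(E)$.

\emph{Step 2: The term $R_2+R_3$.} Two integrations by parts and $\Div\tilde v=0$ yield
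\[
\int_\Omega\tilde D\Div_x(\Psi\xi)=\int_\Omega\nabla c\cdot\big((A\cdot\nabla)\tilde v-\tilde DA\big).
\]
Substituting $\eps\nabla c=F+A$, we obtain
\[
R_2=\frac1\eps\int_\Omega-F\otimes F:\nabla\tilde v-F\cdot(\tilde DA+\nabla\tilde v^TA)+\frac12\tilde D\big((1-|\xi|^2)G^2\big).
\]
By \eqref{Dt}, \eqref{Atrans} and \eqref{w1},
\begin{gather*}
\tilde DA+\nabla\tilde v^TA=\kappa G^2N_c\xi+O\big(\omega(|\tilde d|+g)\big),\\
\tilde D\big((1-|\xi|^2)G^2\big)=O\big(\omega^2(\tilde d^2+g^2)\big).
\end{gather*}
Lemma~\ref{lem:columns}(1) gives $\eps^{-1}\int_\Omega\omega^2g^2\lesssim\int_\Sigma(1+\ce)g^2\lesssim\I$. The terms containing $G^2N_c$ in $R_2$ and in Lemma~\ref{lem:diff} cancel, so
\begin{equation}\label{R23}
R_2+R_3\le C(\I+\eps^2).
\end{equation}

\emph{Step 3: The term $R_1$.} In $\nabla_xQ$ we write $G/\eps=\xi\cdot\nabla c-f/\eps$. An integration by parts gives
\[
\int_\Omega u\cdot\nabla_xQ=\mathcal M(c)-\frac1\eps\int_\Omega f\,u\cdot\nabla_xG,
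\]
where
\begin{gather*}
\mathcal M(c)=\int_\Omega u\cdot\mathsf B(c,\cdot)-\big(\nabla_x\Psi(c,\cdot)\otimes\xi\big):\nabla u,\\
\mathsf B=\nabla_x\Div_x(\Psi\xi)-\Div_x(\nabla_x\Psi\otimes\xi).
\end{gather*}
By Lemma~\ref{lem:columns}(4), the term containing $f$ is $O(\sqrt\I\|\nabla u\|_2)$.

We have $\Psi(-1,\cdot)=0$, and $\bar\sigma:=\Psi(1,\cdot)$ equals $\sigma\circ\Pi$ on the support of $\xi$. Therefore
\[
\mathcal M(\chi)=\int_{\Omega^+(t)}\Div\big(u\Div(\bar\sigma\xi)-(u\cdot\nabla\bar\sigma)\xi\big)=\int_{\Gamma(t)}(\sigma H\nu+\nabla_\Gamma\sigma)\cdot u.
\]
In view of \eqref{weaklimit},
\[
R_1=\mathcal M(c)-\mathcal M(\chi)-\int_\Omega\nabla w:\nabla u-\int_\Omega u\cdot(D_tw+w\cdot\nabla\tilde v)+O(\sqrt\I\|\nabla u\|_2).
\]
Since $\mathsf B_c=O(\omega)$, we have $|\mathsf B(c,\cdot)-\mathsf B(\chi,\cdot)|\lesssim|\rho|$. Lemma~\ref{lem:columns}(2) and \eqref{w1}-\eqref{w3} now give
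\begin{equation}\label{R1}
R_1\le\tfrac14\|\nabla u\|_2^2+C(E+\ell^2+\eps\D^2).
\end{equation}

\emph{Step 4: Conclusion.} We take $\phi=-\tilde d$ in \eqref{transport}. Since $|D_t\tilde d|\lesssim|\tilde d|$ and $v_\eps-v=u+w$, Lemma~\ref{lem:columns}(2) and \eqref{w1} give
\[
\frac d{dt}\int_\Omega|\rho\tilde d|\le\tfrac14\|\nabla u\|_2^2+C(\I+\eps\D).
\]
We add this to \eqref{rel} and use \eqref{R23}, \eqref{R1}, \eqref{basic} and $E(0)\lesssim\eps$. This yields
\[
E(t)\le C_1\eps+C_1\int_0^t(E+\ell^2)
\]
with $C_1$ independent of $K$. For $K\ge C_1$, Gronwall's lemma gives $E(t)\le2C_1K^{-1}\ell(t)^2$. Choose $K>\max(4C_1,C_0)/\gamma$. By continuity $\I\le\frac\gamma2\ell^2$ on $[0,t_1]$, so $t_1=T$. Hence $E\lesssim\eps$ on $[0,T]$.

Now $\|v_\eps-v\|_2\le\|u\|_2+\|w\|_2\lesssim\sqrt\eps$. Also $|c-\chi|\lesssim|\rho|+\sqrt{W(c)}$ and $\|\rho\|_1\lesssim\sqrt\I$, which gives the first assertion. Finally,
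\[
\eps\nabla c\otimes\nabla c=(\xi\cdot\nabla[\Psi])\,\xi\otimes\xi+O\big(e+\omega\sqrt{e/\eps}\big),
\]
and the error has $L_1$-norm $O(\sqrt\eps)$. We integrate by parts against $\phi$ and replace $\Psi(c,\cdot)$ by $\Psi(\chi,\cdot)$, at the cost of $C\|\rho\|_1\|\phi\|_{W^1_\infty}$. This gives the second assertion.
\end{proof}

\appendix
\section{Construction of the Velocity Corrector}

The corrector shifts the kink of $v$ from $y=0$ to a smoothed version of $y=h$. We obtain it from a potential, using a change of variables of the type found in \cite{Da}.

\begin{proof}[Proof of Proposition~\ref{prop:corr}]
\emph{Step 1: Smoothing the height function.} Let $B_r(s)$ denote geodesic balls in $\Sigma$, and let $\ce_\ell(s)$ be the mean of $\ce$ over $B_\ell(s)$. Since $n\le3$, we have $\ce_\ell\lesssim\I\ell^{1-n}\lesssim\gamma$. Let $g$ be the Hardy-Littlewood maximal function of $\sqrt{\ce_\ell}$. Then $g\lesssim\sqrt\gamma$ and $\|g\|_{L_2(\Sigma)}^2\lesssim\I$. For $r\ge\ell$ the mean of $\sqrt\ce+\ce$ over $B_r(s)$ is $O(g(s))$, by Fubini's and Jensen's inequalities.

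Let $\mathsf K_r$ be the integral operator on $\Sigma$ whose kernel is a fixed smooth bump function of $\operatorname{dist}(s,s')/r$, supported in $B_r(s)$ and normalized by $\mathsf K_r1=1$. For $|z|<2a$ put
\[
\eta(s,z,t)=(\mathsf K_rh)(s),\qquad r=\sqrt{z^2+\ell^2}.
\]
Derivatives of the kernel with respect to $s$ and $r$ have mean zero in $s'$. So Poincar\'e's inequality and Lemma~\ref{lem:columns}(1),(2) give
\begin{equation}\label{eta}
|\eta|+|\nabla\eta|+r|\nabla^2\eta|+|\partial_\ell\eta|+r|\nabla\partial_\ell\eta|\lesssim g,
\end{equation}
where $\nabla=\nabla_{s,z}$. We fix $\gamma$ so small that $|\eta|\le a/2$ and $|\partial_z\eta|\le\frac12$. Then the equation $y=z+\eta(s,z,t)$ defines $z=z(s,y,t)$ for $|y|<a$, and
\[
|z-y|+|\nabla(z-y)|+r|\nabla^2z|\lesssim g.
\]
Moreover $z>0$ if and only if $y>h_\ell:=\mathsf K_\ell h$. The function $\Theta=\frac12(z_+^2-y_+^2)$ therefore satisfies
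\begin{equation}\label{Theta}
|\Theta|+|\nabla\Theta|\lesssim g,\qquad\nabla^2\Theta=\iota\,\nabla y\otimes\nabla y+O(g),\qquad\iota=\one_{\{y>h_\ell\}}-\one_{\{y>0\}}.
\end{equation}
Note that $|y\iota|\le|h_\ell|\lesssim g$.

\emph{Step 2: Definition of $w$.} Let $\mathsf j$ be the Jacobian of $\Xi$ with respect to $ds\,dy$. Define the tangent field $b$ on $\Sigma$ by $J^{-1}DX\,b=-\nabla_\Gamma\sigma$, and set
\[
w\circ\Xi=\mathsf j^{-1}D\Xi\,\big(\partial_y(\theta\Theta b),\,-\Div_\Sigma(\theta\Theta b)\big).
\]
By the Piola identity $w$ is solenoidal. By \eqref{Theta},
\begin{equation}\label{gradw}
|w|\lesssim g,\qquad\nabla w=-\iota\,\nabla\bar\sigma\otimes\xi+O(g),
\end{equation}
where $\bar\sigma=\sigma\circ\Pi$. Since $\xi\cdot\nabla\bar\sigma=0$, this proves \eqref{w1}.

We have $\nabla_x\Psi(\chi,\cdot)=\one_{\{y>0\}}\nabla\bar\sigma$ for $|y|<a$, and $\nabla_x\Psi_c=O(\omega)$. Hence the expression in \eqref{w2} is $O(g+|\psi(c)-\one_{\{y>h_\ell\}}|)$. By Lemma~\ref{lem:columns}(3), its squared $L_2$-norm is bounded by a multiple of
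\[
\eps+\I+\|h-h_\ell\|_{L_1(\Sigma)}\lesssim\eps+\I+\ell\|\nabla_sh\|_{L_1(\Sigma)}\lesssim\ell^2.
\]

\emph{Step 3: The time derivative.} By \eqref{Dt} and \eqref{gradw}, $|\beta\cdot\nabla w|\lesssim g$. Time derivatives of $\Xi$, $\mathsf j$ and $b$ also contribute $O(g)$. From $\partial_tz=-\partial_t\eta/(1+\partial_z\eta)$ and \eqref{eta} we get
\[
|D_tw|\lesssim g+|\partial_t\eta|+r|\nabla\partial_t\eta|.
\]
The part of $\partial_t\eta$ coming from $\ell'$ contributes $O(g)$, again by \eqref{eta}. It remains to estimate $\mathsf K_r\partial_th$ and $r\nabla\mathsf K_r\partial_th$.

For $\zeta\in C^1(\Sigma)$ take $\phi=\theta\zeta/\mathsf j$ in \eqref{transport}. Then $\int_\Omega\rho\phi=-\int_\Sigma h\zeta$ and $|D_t\phi|\lesssim|\zeta|+|y||\nabla\zeta|$. Thus
\begin{align*}
|\langle\partial_th,\zeta\rangle|\lesssim{}&\int_\Sigma|\zeta|(\varrho_0+u^*+g)+|\nabla\zeta|\big(\varrho_1+\varrho_0(u^*+g)\big)\\
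&+\eps\D\big(\|\zeta\|_{L_\infty}+\|\zeta\|_{H^1}\big).
\end{align*}
If $\zeta$ is the image of a unit vector of $L_2(\Sigma)$ under the adjoint of $\mathsf K_r$ or of $r\nabla\mathsf K_r$, then $\|\zeta\|_{L_2}\lesssim1$ and $\|\nabla\zeta\|_{L_2}+\|\zeta\|_{L_\infty}\lesssim1/r$. We also know that $\|\varrho_1\|_{L_2}\lesssim\I$, $\|\varrho_0\|_{L_4}\lesssim\sqrt\I$ and $\|g\|_{L_4}\lesssim\I^{1/4}$. So for each $z$,
\begin{align*}
&\|\mathsf K_r\partial_th\|_{L_2(\Sigma)}+r\|\nabla\mathsf K_r\partial_th\|_{L_2(\Sigma)}\\
&\qquad\lesssim\sqrt\I+\|\nabla u\|_2+\frac1r\big(\I^{3/4}+\sqrt\I\|\nabla u\|_2+\eps\D\big).
\end{align*}
We square and integrate in $z$. Since $\int r^{-2}dz\lesssim1/\ell$, $\I\le\ell^2$ and $\eps\le\ell$, this proves \eqref{w3}, and with it $w\in H^1(L_2)$.
\end{proof}

\end{document}
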